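\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\op\mathcal
\let\set\mathscr
\newcommand*{\e}{\varepsilon}
\newcommand*{\om}{\omega_\varepsilon}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\bu}{\mathbf{u}}
\newcommand*{\bv}{\mathbf{v}}
\newcommand*{\bw}{\mathbf{w}}
\newcommand*{\bff}{\mathbf{f}}
\newcommand*{\dd}{\mathop{}\!d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

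\begin{document}

\title[Homogenization to all orders]
      {Homogenization to all orders\\ for locally periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider matrix operators
$\mathcal A^\varepsilon=-\operatorname{div}A(x,x/\varepsilon)\nabla$ on
$\mathbb R^d$, where $A$ is bounded, periodic in the second variable and
uniformly continuous in the first, with modulus $\omega(t)\ge t$.
In place of ellipticity we assume only that
$(\mathcal A^\varepsilon-\mu)^{-1}\colon H^{-1}\to H^1$ stays bounded along
a sequence $\varepsilon\to0$, and we characterize this property by conditions
free of~$\varepsilon$. We approximate the resolvent on $L_2$ by two terms with
error $O(\omega(\varepsilon)^2)$ and, for every $m$, in the operator norm from
$H^{-1}$ to $H^1$ with error $O(\omega(\varepsilon)^m)$. The orders are sharp
for every concave modulus of continuity.
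\end{abstract}

\maketitle

\section{Introduction}

The model problem of homogenization theory is the equation
\[
-\Div A(x/\e)\nabla u_\e-\mu u_\e=f
\]
in $\R^d$, with a periodic positive definite matrix~$A$. As $\e\to0$, its solution
tends to the solution of an equation with constant coefficients; see \cite{BLP}
or~\cite{ZhKO}. Birman and Suslina \cite{BSu03} showed that the corresponding
resolvents differ by $O(\e)$ in the operator norm on~$L_2$, and in \cite{BSu05}
they found a corrector that reduces the error to~$O(\e^2)$. Other approaches to
operator estimates were developed by Griso \cite{Gri} and by Zhikov and
Pastukhova~\cite{ZhP}.

This paper deals with the locally periodic matrix operator
\[
\op A^\e=-\Div A(x,x/\e)\nabla
\]
and its resolvent $\op R^\e=(\op A^\e-\mu)^{-1}$. Suppose that $A$ is Lipschitz in the
first variable, that $\op A^\e$ is coercive uniformly in~$\e$, and that $\mu$ lies
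outside a suitable sector. For this case Senik \cite[Theorems~6.1 and~6.2]{Se17a}
constructed correctors $\op K^\e$ and $\op C^\e$ to the effective resolvent $\op R^0$
such that
\begin{gather}
\norm{\op R^\e-\op R^0}_{L_2\to L_2}
+\norm{\op R^\e-\op R^0-\e\op K^\e}_{L_2\to H^1}\le C\e,\label{i1}\\
\norm{\op R^\e-\op R^0-\e\op C^\e}_{L_2\to L_2}\le C\e^2.\label{i2}
\end{gather}

Here $A$ is merely uniformly continuous in the first variable, with a modulus of
continuity $\omega(t)\ge t$. Instead of coercivity we require that
$\op R^\e\colon H^{-1}\to H^1$ be bounded along some sequence $\e\to0$. We show that
this is equivalent to the invertibility of the two-scale effective operator and of
the cell operators with quasimomentum (Theorem~\ref{thm:criterion}), and we prove that
\begin{gather}
\norm{\op R^\e-\op R^0-\e\op C^\e}_{L_2\to L_2}\le C\omega(\e)^2,\label{i3}\\
\Bigl\|\op R^\e-\sum_{j=0}^{m-1}\op P^\e(\op N^\e)^j\Bigr\|_{H^{-1}\to H^1}
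\le\bigl(C\omega(\e)\bigr)^m,\qquad m\in\N\label{i4}
\end{gather}
(Theorems~\ref{thm:two} and~\ref{thm:all}). In \eqref{i3}, $\op C^\e$ is Senik's
corrector with a frequency cutoff. The operator $\op P^\e$ is given by a finite formula
in which only the effective problem and problems on the periodicity cell are solved,
and $\op N^\e=\op I-(\op A^\e-\mu)\op P^\e$. Both estimates are sharp in order
(Theorem~\ref{thm:sharp}). Under the hypotheses of \cite{Se17a}, the bound \eqref{i4}
gives any power of~$\e$, in a norm stronger than those in \eqref{i1} and~\eqref{i2}.
It also gives any power of $\e$ if $A$ is only H\"older continuous, however small
the exponent.

Estimates of the type \eqref{i1} for locally periodic operators go back to Pastukhova
and Tikhomirov \cite{PT} and Borisov~\cite{B}. Pastukhova \cite{P} gave another proof
of~\eqref{i2}. Coefficients that are H\"older continuous of order $s<1$ were treated by
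Senik \cite{Se17b},~\cite{Se22}. The rate of convergence is then~$\e^s$. To my knowledge,
the best error previously obtained for a two-term approximation is $\e^{2s/(2-s)}$,
whereas \eqref{i3} gives~$\e^{2s}$. First-order estimates on domains are proved in
\cite{Se23} and, for general moduli of continuity and with interfaces, in~\cite{Se26}.
These two papers also replace coercivity by boundedness of the resolvent, but they
assume in addition that the cell problem is solvable and that the effective problem is
regular. On $\R^d$ we need neither assumption, and the first can actually fail
(Remark~\ref{rem:example}). I am not aware of an earlier result like \eqref{i4} for
locally periodic operators, even with $m=1$.

The proof of \eqref{i4} has two steps. We first solve the two-scale problem to first
order in the quasimomentum $k=\e D$. This leaves a defect that vanishes quadratically
at $k=0$. We then remove the defect by freezing the slow variable, as in Levi's
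parametrix method. The frozen inverse is singular at $k=0$, but the quadratic factor
makes its kernel decay fast enough for freezing to cost only $\omega(\e)$, with no
logarithmic loss in the Lipschitz case. For \eqref{i3} we insert the first-order
approximations for $\op A^\e$ and its adjoint into an identity whose remainder is the
product of their errors. The coefficients are never mollified.

Several ingredients are borrowed. The two-scale operator is that of Allaire~\cite{A}.
The Steklov smoothing comes from \cite{ZhP}, and the use of the adjoint problem to
double the order from \cite{Se17a} and~\cite{P}. Our second smoothing is built on Meyer's
scaling function~\cite{M}. Cell operators serve as operator-valued symbols in the
semiclassical theory of smooth periodic problems~\cite{GMS}. Bloch waves were used to
study coercivity in \cite{GMT} and sign-changing periodic media in~\cite{BDT}.
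An iteration that combines the effective operator with local solvers, in a different
way and for random media, appears in~\cite{AHKM}.

Section~\ref{sec:notation} fixes notation. The original and effective operators are
described in Sections~\ref{sec:original} and~\ref{sec:effective}, and the correctors in
Section~\ref{sec:correctors}. The results are stated in Section~\ref{sec:main} and proved
in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

Let $Q=[-1/2,1/2]^d$. Functions of $y\in Q$ are extended $\Z^d$-periodically, and
$\mean{\,\cdot\,}$ is the mean over $y\in Q$. The periodic Sobolev space is
$\tilde H^1(Q)$, and $\tilde H^1_0(Q)$ is its subspace of functions of mean zero. We put
$\set H=L_2(\R^d\times Q)$ and $H^{\pm1}=H^{\pm1}(\R^d)$. Functions take values in $\C^n$
and their gradients in $\C^{d\times n}$; this is suppressed in the notation for spaces.
A norm $\norm{\cdot}$ of a function without a subscript is an $L_2$-norm, and
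$(\cdot,\cdot)$ is the inner product or its extension to a pairing with the antidual
space.

We write $D=-i\nabla$. The operators $D_1$ and $D_2$ act in $x\in\R^d$ and $y\in Q$,
respectively. For $k\in\R^d$ and $u\in\C^n$, $ku$ means $k\otimes u$. Translation by $h$
in $x$ is denoted by~$\tau_h$, so that $\tau_hX(x,y)=X(x+h,y)$. The Fourier transform in $x$ is
$\hat X(\xi)=\int e^{-ix\cdot\xi}X(x)\dd x$, its support is called the spectrum of~$X$,
and $\check\psi$ is the inverse transform of~$\psi$. Thus
\begin{equation}\label{multiplier}
\psi(\e D_1)=\int_{\R^d}\check\psi(z)\,\tau_{-\e z}\dd z,\qquad\psi\in C_c^\infty(\R^d).
\end{equation}
If $X$ belongs to one of our Hilbert spaces of functions of~$x$, we set
\[
[X]_\e=\sup_{z\in\R^d}(1+\abs z)^{-1}\norm{\tau_{\e z}X-X},
\]
using the norm of that space. Clearly $[X]_\e\le2\norm X$, and $[X]_\e\to0$ as $\e\to0$.

Throughout, $0<\e\le1$. We write $a\lesssim b$ or $a=O(b)$ if the modulus or norm of $a$
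is at most $Cb$, where $C$ depends only on $d$, $n$, $\mu$, $\norm A_\infty$, the
constants $C_\mu$ and $\Lambda$ introduced below, and fixed cutoff functions.
In particular, $C$ does not depend on the modulus of continuity of~$A$.
A two-sided bound is written $a\asymp b$.

\section{Original operator}\label{sec:original}

Let $A(x,y)$ be a linear map on $\C^{d\times n}$, periodic in~$y$, such that
$x\mapsto A(x,\cdot)$ is bounded and uniformly continuous from $\R^d$ to $L_\infty(Q)$. Put
\[
\omega(t)=t+\sup_{\abs{x-x'}\le t}\norm{A(x,\cdot)-A(x',\cdot)}_\infty,
\qquad\om=\omega(\e).
\]
The function $\omega$ is increasing and subadditive, so
\begin{equation}\label{omega}
\e\le\om\lesssim1,\qquad\omega(\e\abs z)\le(1+\abs z)\,\om.
\end{equation}
We fix a representative of $A$ with $\abs{A(x,y)}\le\norm A_\infty$ and
$\abs{A(x,y)-A(x',y)}\le\omega(\abs{x-x'})$ everywhere. Then $A^\e(x)=A(x,x/\e)$ is
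measurable and bounded. For a fixed $\mu\in\C$, let
\[
\op A^\e_\mu=D^*A^\e D-\mu\colon H^1\to H^{-1}.
\]
Given $C_\mu>0$, denote by $\set E$ the set of $\e\in(0,1]$ for which $\op A^\e_\mu$ is an
isomorphism whose inverse $\op R^\e$ has norm at most~$C_\mu$. Our only further
hypothesis is that, for some~$C_\mu$,
\begin{equation}\label{hyp}
\set E\text{ contains a sequence tending to }0.
\end{equation}
If $\op A^\e$ is uniformly coercive for $\e\le\e_0$ and $\mu$ is outside the associated
sector, as in \cite{Se17a}, then $\set E\supset(0,\e_0]$ for a suitable~$C_\mu$.

Objects constructed from $A^*$ and $\bar\mu$ in place of $A$ and $\mu$ carry the
superscript~$+$. Since $(\op A^\e_\mu)^+$ is the adjoint of $\op A^\e_\mu$, we have
$\set E^+=\set E$.

\section{Effective operator}\label{sec:effective}

Let $\set V=H^1\oplus L_2(\R^d;\tilde H^1_0(Q))$. Its elements are written as
$\bu=(u,U)$, $\bw=(w,W)$, and so on. For $k\in\R^d$ put
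\[
\nabla_k\bu=Du+(D_2+k)U\in\set H.
\]
We equip $\set V$ with the norm
$\norm\bu_{\set V}^2=\norm u^2+\norm{\nabla_0\bu}^2=\norm u^2+\norm{Du}^2+\norm{D_2U}^2$
and note that $\norm U\le\norm{D_2U}$. Define $\op B(k)\colon\set V\to\set V^*$ by
\[
(\op B(k)\bu,\bw)=(A\nabla_k\bu,\nabla_k\bw)-\mu(u,w).
\]
This is a polynomial in $k$ with bounded operator coefficients,
$\op B(k)=\sum_{\abs\beta\le2}k^\beta\op B_\beta$. Its constant term $\op B_0$ is the
two-scale effective operator.

For $k\notin2\pi\Z^d$, let $H_k$ be the space $\tilde H^1(Q)$ with the norm
$\norm{(D_2+k)\,\cdot\,}$, and let
\[
\op A(x,k)=(D_2+k)^*A(x,\cdot)(D_2+k)\colon H_k\to H_k^*.
\]
Consider the following conditions, with a constant $\Lambda>0$.
\begin{itemize}
\item[(E)] $\op B_0$ is an isomorphism and $\norm{\op B_0^{-1}}\le\Lambda$.
\item[(B)] For all $x\in\R^d$ and $k\notin2\pi\Z^d$, $\op A(x,k)$ is an isomorphism and
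$\norm{\op A(x,k)^{-1}}\le\Lambda$.
\end{itemize}
Both pass to the adjoint problem. Theorem~\ref{thm:criterion} will show that together they
are equivalent to~\eqref{hyp}. We assume them wherever these inverses appear.

For $f\in L_2(\R^d)$, let $(f,0)\in\set V^*$ be the functional $\bw\mapsto(f,w)$, and put
\begin{equation}\label{u0}
\bu_0=(u_0,U)=\op B_0^{-1}(f,0),\qquad E=\nabla_0\bu_0,\qquad F=AE.
\end{equation}
In other words,
\begin{equation}\label{twoscale}
(F,Dw+D_2W)-\mu(u_0,w)=(f,w),\qquad\bw\in\set V.
\end{equation}
The effective resolvent is defined by $\op R^0f=u_0$.

\begin{rem}
In the coercive case these are the usual objects. The cell problem
$D_2^*A(I+D_2N)=0$ is then uniquely solvable in $\tilde H^1_0(Q)$, see
\cite[Section~4]{Se17a}. With $A^0=\mean{A(I+D_2N)}$, we get
$\op R^0=(D^*A^0D-\mu)^{-1}$ and $U=NDu_0$. More generally,
$\op B_0^{-1}(f,\Phi)=(u,U'+NDu)$, where $U'(x,\cdot)$ solves the cell problem
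$D_2^*AD_2U'=\Phi$ and $u=\op R^0(f-D^*\mean{AD_2U'})$.
\end{rem}

\begin{lem}\label{lem:reg}
We have $\norm{\bu_0}_{\set V}\lesssim\norm f$ and
\[
\norm{\tau_h\bu_0-\bu_0}_{\set V}+\norm{\tau_hF-F}\lesssim\omega(\abs h)\norm f,
\qquad h\in\R^d.
\]
In particular, $[\bu_0]_\e\lesssim\om\norm f$.
\end{lem}

\begin{proof}
The first bound is (E). Next,
\[
\op B_0(\tau_h\bu_0-\bu_0)=(\tau_hf-f,0)+(\op B_0\tau_h-\tau_h\op B_0)\bu_0.
\]
The terms on the right have norms at most $\abs h\norm f$ and
$\omega(\abs h)\norm{\bu_0}_{\set V}$ in~$\set V^*$. This gives the bound for $\bu_0$,
and the bound for $F=A\nabla_0\bu_0$ follows.
\end{proof}

\section{Correctors}\label{sec:correctors}

\subsection{Smoothing}
Conditions (E) and (B) are not used in this subsection. Fix an even nonnegative function
$\phi\in C_c^\infty((-3\pi/2,3\pi/2)^d)$ with
\begin{equation}\label{meyer}
\sum_{\nu\in\Z^d}\phi(k+2\pi\nu)^2=1.
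\end{equation}
Then $\phi=1$ on $[-\pi/2,\pi/2]^d$. Fix also $\chi\in C_c^\infty((-2\pi,2\pi)^d)$ with
$0\le\chi\le1$ and $\chi=1$ on $\supp\phi$. We put $\Omega=\supp\chi$ and
$\chi_\alpha(k)=k^\alpha\chi(k)$. Since $\abs{2\pi\nu+k}\asymp\abs\nu$ for $k\in\Omega$
and $\nu\ne0$, Fourier series give
\begin{equation}\label{gap}
\norm{(D_2+k)v}\asymp\abs k\,\abs{\mean v}+\norm{D_2v}\gtrsim\abs k\,\norm v_{\tilde H^1(Q)},
\qquad k\in\Omega,\quad v\in\tilde H^1(Q).
\end{equation}

For a function $X(x,y)$ periodic in $y$, let $\Theta X(x,z)=X(x+\e z,x/\e)$, where
$x,z\in\R^d$. The substitution $x\mapsto x-\e z$ and periodicity show that
\begin{equation}\label{isometry}
\norm{\Theta X}_{L_2(\R^d\times(\nu+Q))}=\norm X,\qquad X\in\set H,\quad\nu\in\Z^d.
\end{equation}
Unless stated otherwise, norms and inner products involving $\Theta$ are taken over
$\R^d\times Q$. We define two smoothing operators from $\set H$ to $L_2(\R^d)$:
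\[
\op SX=\int_Q\Theta X(\cdot,z)\dd z,\qquad
\op JX=\int_{\R^d}\check\phi(z)\,\Theta X(\cdot,z)\dd z.
\]
Their dependence on $\e$ is not shown. By \eqref{isometry}, they are uniformly bounded.

\begin{lem}\label{lem:smoothing}
Let $\psi\in C_c^\infty(\R^d)$ be fixed. For $X\in\set H$,
\begin{align}
\norm{\psi(\e D_1)X-\psi(0)X}&\lesssim[X]_\e,\label{s1}\\
\norm{\Theta X-\op SX}+\norm{\op JX-\op SX}&\lesssim[X]_\e,\label{s2}\\
\norm{A\psi(\e D_1)X-\psi(\e D_1)AX}+\norm{A^\e\op JX-\op JAX}&\lesssim\om\norm X.\label{s3}
\end{align}
The bound \eqref{s1} also holds in~$\set V$.
\end{lem}

\begin{proof}
The bound \eqref{s1} and the first half of \eqref{s3} follow from \eqref{multiplier}
and~\eqref{omega}. For the second half, use
\begin{equation}\label{osc}
\abs{A^\e(x)-\Theta A(x,z)}\le(1+\abs z)\,\om,
\end{equation}
split the integral defining $\op J$ into the cubes $\nu+Q$, and apply~\eqref{isometry}.
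Finally, $\Theta X(x,z+t)=\Theta\tau_{\e t}X(x,z)$, so
\[
\int_Q\int_{\nu+Q}\norm{\Theta X(\cdot,z')-\Theta X(\cdot,z)}_{L_2(\R^d)}^2\dd z'\dd z
\le\int_{\nu+2Q}\norm{\tau_{\e t}X-X}^2\dd t\lesssim(1+\abs\nu)^2[X]_\e^2.
\]
Both $\check\phi$ and the indicator of $Q$ decay rapidly and have integral~$1$. Hence
$\op SX$ and $\op JX$ are each within $O([X]_\e)$ of $\Theta X$, which proves~\eqref{s2}.
\end{proof}

Let $\set V_\e$ consist of the elements of $\set V$ with spectrum in $\e^{-1}\Omega$.
For $\bu\in\set V_\e$ put
\[
\nabla^\e\bu=Du+(D_2+\e D_1)U=(D_1+\e^{-1}D_2)(u+\e U).
\]
By \eqref{gap} and Plancherel's theorem,
\begin{equation}\label{equiv}
\norm{\nabla^\e\bu}\asymp\norm{\nabla_0\bu},\qquad\bu\in\set V_\e.
\end{equation}
We pass between $\set V$ and $H^1$ by means of the maps
\[
\iota\bu=\op J(u+\e U),\qquad
\kappa v=\bigl(\mean{\op J^*v},\ \e^{-1}(\op J^*v-\mean{\op J^*v})\bigr).
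\]

\begin{lem}\label{lem:iota}
The maps $\iota\colon\set V\to H^1$ and $\kappa\colon H^1\to\set V_\e$ are bounded by a
constant depending only on $d$ and the cutoffs. They satisfy
\begin{gather}
\iota\kappa=\op I,\qquad\iota\chi(\e D_1)=\iota,\qquad\chi(\e D_1)\kappa=\kappa,\notag\\
D\iota\bu=\op J\nabla^\e\bu\quad(\bu\in\set V_\e),\qquad
\nabla^\e\kappa v=\op J^*Dv\quad(v\in H^1),\label{intertwine}\\
\norm{\iota\bu-u}\lesssim\e\norm\bu_{\set V}\quad(\bu\in\set V).\label{first}
\end{gather}
If the spectrum of $\bu$ lies in $\e^{-1}[-\pi/2,\pi/2]^d$, then $\kappa\iota\bu=\bu$.
\end{lem}

\begin{proof}
The operator $\op J$ sends $X_\nu(x)e^{2\pi i\nu\cdot y}$ to
$e^{2\pi i\nu\cdot x/\e}\phi(\e D)X_\nu$. Therefore the $\nu$th Fourier coefficient of
$\op J^*v$ has Fourier transform
\[
\phi(\e\xi)\,\hat v(\xi+2\pi\nu/\e).
\]
By \eqref{meyer}, $\op J^*$ is an isometry, so $\iota\kappa=\op J\op J^*=\op I$.
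The same formulas show that $\op J\chi(\e D_1)=\op J$ and that $\op J$ and $\op J^*$
intertwine $D$ with $D_1+\e^{-1}D_2$. This gives the other identities, and the bounds on
$\iota$ and $\kappa$ follow from \eqref{intertwine} and~\eqref{equiv}. For \eqref{first},
write $\iota\bu-u=(\phi(\e D)-\op I)u+\e\op JU$. The last assertion holds because $\phi$
equals $1$ on $[-\pi/2,\pi/2]^d$ and vanishes on the other $2\pi\Z^d$-translates of this
cube.
\end{proof}

\subsection{Correctors}
Let $f,g\in L_2(\R^d)$. Define $\bu_0$, $U$, $E$, $F$ from $f$ by \eqref{u0}, and define
$\bu_0^+$, $U^+$, $E^+$, $F^+$ from $g$ in the same way for the adjoint problem.
A subscript $\chi$ will mean that $\chi(\e D_1)$ has been applied. We introduce operators
on $L_2(\R^d)$ by
\begin{align*}
\op K^\e f&=\op SU_\chi,\\
(\op L^\e f,g)&=(F,D_1U_\chi^+),\\
(\op M^\e f,g)&=\e^{-1}\bigl((A^\e-\Theta A)\,\Theta E,\Theta E^+\bigr),
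\end{align*}
and set
\[
\op C^\e=(\op K^\e-\op L^\e)-\op M^\e+\bigl((\op K^\e)^+-(\op L^\e)^+\bigr)^*.
\]
With $\chi$ replaced by~$1$, these are the correctors of \cite[Section~5]{Se17a}.
The cutoff makes $\op L^\e$ well defined. It also ensures that $\op K^\e f\in H^1$, with
$\e D\op K^\e f=\op S(D_2+\e D_1)U_\chi$.

\subsection{Parametrix}
Let $H$ and $H'$ be Hilbert spaces, and let $q(x,k)\colon H\to H'$ be norm continuous
in~$x$, smooth in $k\ne0$ and zero for $k\notin\Omega$. We say that $q$ has order
$r\in\{1,2\}$ if $\norm{\partial_k^\beta q(x,k)}\lesssim\abs k^{r-\abs\beta}$ for
$\abs\beta\le d+3$. With $\check q(x,z)$ the inverse Fourier transform in~$k$, put
\[
\Op(q)X(x)=\int_{\R^d}\check q(x-\e z,z)X(x-\e z)\dd z.
\]

\begin{lem}\label{lem:op}
If $q$ has order $1$ or~$2$, then $\Op(q)\colon L_2(\R^d;H)\to L_2(\R^d;H')$ has
norm~$O(1)$. For integrable~$X$, the Fourier transform of $\Op(q)X$ is
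\begin{equation}\label{opfourier}
\int_{\R^d}e^{-ix\cdot\xi}q(x,\e\xi)X(x)\dd x.
\end{equation}
If $q$ has order $2$ and $H'=L_2(Q)$, then $\norm{A\Op(q)-\Op(Aq)}\lesssim\om$.
\end{lem}

\begin{proof}
Split $q$ by a smooth dyadic partition of unity in~$k$. Integration by parts bounds the
inverse transform of the piece with $\abs k\asymp2^{-j}$ by
$C2^{-j(d+r)}(1+2^{-j}\abs z)^{-d-3}$. Summing over $2^{-j}\lesssim1$, we obtain
\[
\sup_x\norm{\check q(x,z)}\lesssim(1+\abs z)^{-d-r}.
\]
Minkowski's inequality gives the first claim, and Fubini's theorem the second. The
operator $A\Op(q)-\Op(Aq)$ is obtained by inserting $A(x,\cdot)-A(x-\e z,\cdot)$ into the
integral. For $r=2$ its norm is therefore at most
$C\om\int(1+\abs z)^{-d-1}\dd z$.
\end{proof}

For $k\notin2\pi\Z^d$ and $\Xi\in L_2(Q)$, let $G(x,k)\Xi\in\tilde H^1(Q)$ be the solution
of the cell problem
\begin{equation}\label{G}
\bigl(A(x,\cdot)(D_2+k)G(x,k)\Xi,(D_2+k)v\bigr)=(\Xi,k\mean v+D_2v),
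\qquad v\in\tilde H^1(Q).
\end{equation}
For $\abs\alpha\in\{2,3\}$ put $q_\alpha=\chi_\alpha G$ and $p_\alpha=(D_2+k)q_\alpha$.

\begin{lem}\label{lem:symbols}
The symbol $q_\alpha\colon L_2(Q)\to\tilde H^1(Q)$ has order~$1$, and the symbol
$p_\alpha\colon L_2(Q)\to L_2(Q)$ has order~$2$.
\end{lem}

\begin{proof}
Write \eqref{G} as $\op A(x,k)G(x,k)=\ell(k)$. Both $\op A(x,k)$ and $\ell(k)$ are
polynomials in~$k$, and $\op A(x,k)$ is norm continuous in~$x$. Fix
$k\in\Omega\setminus\{0\}$. By~\eqref{gap},
\[
\norm{\partial_k^\beta\op A(x,k)}_{H_k\to H_k^*}
+\norm{\partial_k^\beta\ell(k)}_{L_2(Q)\to H_k^*}\lesssim\abs k^{-\abs\beta}.
\]
Differentiating the equation and using (B), we find by induction that
$\norm{\partial_k^\beta G}_{L_2(Q)\to H_k}\lesssim\abs k^{-\abs\beta}$. By \eqref{gap}
again, $\partial_k^\beta G$ is $O(\abs k^{-1-\abs\beta})$ as a map into $\tilde H^1(Q)$,
and $\partial_k^\beta\bigl((D_2+k)G\bigr)$ is $O(\abs k^{-\abs\beta})$ as a map
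into~$L_2(Q)$. Multiplication by $\chi_\alpha$ gains at least two powers of~$\abs k$.
\end{proof}

The first Taylor coefficients of $\op B(k)^{-1}$ at $k=0$ are
\[
\op T_0=\op B_0^{-1},\qquad
\op T_\gamma=-\op B_0^{-1}\op B_\gamma\op B_0^{-1}\quad(\abs\gamma=1).
\]
Hence there are operators $\op D_\alpha=O(1)$ on $\set V^*$ such that
\begin{equation}\label{defect}
\op B(k)\sum_{\abs\gamma\le1}k^\gamma\op T_\gamma
=\op I-\sum_{\abs\alpha=2,3}k^\alpha\op D_\alpha.
\end{equation}
By the Riesz theorem, each $\bff\in\set V^*$ has the form
\begin{equation}\label{riesz}
(\bff,\bw)=(v,w)+(\nabla_0\bv,\nabla_0\bw)
\end{equation}
with a unique $\bv=(v,V)\in\set V$. We put $\op Y\bff=\nabla_0\bv\in\set H$; the operator
$\op Y$ does not depend on $A$ or~$\e$. Now define $\op P^\e\colon H^{-1}\to H^1$ by
\begin{equation}\label{P}
\op P^\e=\sum_{\abs\gamma\le1}\iota\,\chi_\gamma(\e D_1)\op T_\gamma\,\iota^*
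+\e\sum_{\abs\alpha=2,3}\op J\Op(q_\alpha)\op Y\op D_\alpha\,\iota^*,
\end{equation}
and let $\op N^\e=\op I-\op A^\e_\mu\op P^\e$.

\section{Main results}\label{sec:main}

We begin with the criterion for~\eqref{hyp}.

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{itemize}
\item[(i)] For some $C_\mu$, the set $\set E$ contains a sequence tending to~$0$.
\item[(ii)] For some $C_\mu$, the set $\set E$ contains an interval $(0,\e_0]$.
\item[(iii)] Conditions \textup{(E)} and \textup{(B)} hold for some~$\Lambda$.
\end{itemize}
If \textup{(i)} holds, one may take $\Lambda=C(d)C_\mu$.
\end{thm}

In the next two theorems we assume~\eqref{hyp}. The constants depend only on $d$, $n$,
$\mu$, $\norm A_\infty$ and~$C_\mu$, the cutoffs being fixed.

\begin{thm}\label{thm:two}
For all $\e\in\set E$,
\begin{align}
\norm{\op R^\e-\op R^0}_{L_2\to L_2}&\lesssim\omega(\e),\label{m0}\\
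\norm{\op R^\e-\op R^0-\e\op K^\e}_{L_2\to H^1}&\lesssim\omega(\e),\label{m1}\\
\norm{\op R^\e-\op R^0-\e\op C^\e}_{L_2\to L_2}&\lesssim\omega(\e)^2.\label{m2}
\end{align}
\end{thm}

\begin{thm}\label{thm:all}
There is $C_*$ such that $\norm{\op P^\e}_{H^{-1}\to H^1}\le C_*$ and
$\norm{\op N^\e}_{H^{-1}\to H^{-1}}\le C_*\omega(\e)$. For all $\e\in\set E$ and $m\in\N$,
\begin{equation}\label{m3}
\Bigl\|\op R^\e-\sum_{j=0}^{m-1}\op P^\e(\op N^\e)^j\Bigr\|_{H^{-1}\to H^1}
\le C_\mu\bigl(C_*\omega(\e)\bigr)^m.
\end{equation}
In particular, the full series converges in norm to $\op R^\e$ once $C_*\omega(\e)<1$.
\end{thm}

For H\"older coefficients the corrector simplifies, except at the exponent~$1/2$.

\begin{cor}\label{cor:holder}
Assume \eqref{hyp}, and let $\omega(t)\le Mt^s$ for $t\le1$, where $0<s\le1$. Then the
error in \eqref{m2} is $O(\e^{2s})$. This remains true if $s<1/2$ and $\op C^\e$ is
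replaced by $-\op M^\e$, or if $s>1/2$ and $\chi$ is replaced by $1$ in the definition
of~$\op C^\e$. The constants now depend also on $M$ and~$s$.
\end{cor}

For $1/2<s<1$, the form $(F,D_1U^+)$ is understood as an integral of Fourier transforms,
which converges absolutely. The case $s=1$ contains \cite[Theorem~6.2]{Se17a}.

None of the orders can be improved, already for real scalar operators on the line.

\begin{thm}\label{thm:sharp}
Let $d=n=1$ and $\mu=-1$. Let $\sigma$ be a continuous increasing concave function on
$[0,1]$ with $\sigma(0)=0$ and $\sigma(1)=1$. There are a function $A$ with
$1/2\le A\le2$ and constants $c,C>0$ such that $\omega\le C\sigma$ on $[0,1]$ and the
following holds. For $\e=1/l$, with $l$ any sufficiently large integer, the left-hand
sides of \eqref{m0}, \eqref{m1}, \eqref{m2} and \eqref{m3} are at least $c\sigma(\e)$,
$c\sigma(\e)$, $c\sigma(\e)^2$ and $(c\sigma(\e))^m$, respectively.
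\end{thm}

\begin{rem}
In the coercive case, first-order estimates like \eqref{m0} and \eqref{m1} are known;
see \cite{Se22} and~\cite{Se26}. The series in Theorem~\ref{thm:all} is not a power series
in~$\e$. Like $\op M^\e$, its terms with $j\ge1$ contain the function $A^\e$ itself, but
the operator $\op A^\e_\mu$ is only applied in them and never inverted.
\end{rem}

\begin{rem}\label{rem:example}
Hypothesis \eqref{hyp} does not imply that the classical cell problem is solvable. Let
$d=n=1$, $\mu=-1$ and $1/A(x,y)=b(x)+2\sgn y$ for $y\in Q$. Here $b$ is Lipschitz,
$0\le b\le1$, and $b=1$ outside a bounded set. Condition (B) holds because $D_2+k$ maps
$H_k$ unitarily onto $L_2(Q)$ and $1/A$ is bounded. To check (E), take a right-hand side
$\bw\mapsto(v,w)+(\Xi,\nabla_0\bw)$. The equation for $\bu$ says that
$\theta=A\nabla_0\bu-\Xi$ does not depend on $y$ and that $D\theta+u=v$. Averaging gives
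$Du=b\theta+\mean{\Xi/A}$. Thus the equation is equivalent to
$(D^2+b)\theta=Dv-\mean{\Xi/A}$, which is uniquely solvable in~$H^1$. So the theorems
apply. On the other hand, the cell problem $A(1+D_2N)=\mathrm{const}$ has no solution
wherever $b(x)=0$.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

We first compare $\op A^\e_\mu$ with the form
\[
b^\e[\bu,\bw]=(A\nabla^\e\bu,\nabla^\e\bw)-\mu(u,w),\qquad\bu,\bw\in\set V_\e,
\]
and with~$\op B_0$. No invertibility is assumed in the following lemma.

\begin{lem}\label{lem:transfer}
For $\bu\in\set V_\e$ and $v\in H^1$,
\begin{equation}\label{t1}
\abs{(\op A^\e_\mu\iota\bu,v)-b^\e[\bu,\kappa v]}\lesssim\om\norm\bu_{\set V}\norm v_{H^1}.
\end{equation}
For $\bu\in\set V$,
\begin{equation}\label{t2}
\norm{\op A^\e_\mu\iota\bu-\kappa^*\op B_0\bu}_{H^{-1}}\lesssim\om\norm\bu_{\set V}+[\bu]_\e.
\end{equation}
\end{lem}

\begin{proof}
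Let $\norm v_{H^1}=1$ and $\bw=\kappa v$. By \eqref{intertwine} and~\eqref{s3},
\[
(A^\e D\iota\bu,Dv)=(\op JA\nabla^\e\bu,Dv)+O(\om\norm\bu_{\set V})
=(A\nabla^\e\bu,\nabla^\e\bw)+O(\om\norm\bu_{\set V}).
\]
Also $(\iota\bu,v)=(u+\e U,w+\e W)=(u,w)+\e^2(U,W)$. This proves~\eqref{t1}.

Now let $\bu\in\set V$. Then $\bu_\chi\in\set V_\e$ and $\iota\bu_\chi=\iota\bu$.
Applying \eqref{s1} with $\psi=\chi_\gamma$, $\abs\gamma\le1$, we get
\begin{equation}\label{cut}
\norm{\bu_\chi-\bu}_{\set V}+\norm{\e D_1U_\chi}\lesssim[\bu]_\e.
\end{equation}
Hence
\[
b^\e[\bu_\chi,\bw]=(\op B_0\bu,\bw)+(A\nabla_0\bu,\e D_1W)+O([\bu]_\e).
\]
The components of $\e D_1W$ are $\chi_\gamma(\e D_1)W$ with $\abs\gamma=1$. We move these
multipliers to the first factor. By \eqref{s1}, the middle term is then at most a constant
times $[A\nabla_0\bu]_\e\lesssim\om\norm\bu_{\set V}+[\bu]_\e$. Now \eqref{t2} follows from
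\eqref{t1} applied to~$\bu_\chi$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:parametrix}
Assume \textup{(E)} and \textup{(B)}. For all $\e\in(0,1]$,
\begin{equation}\label{par}
\norm{\op P^\e}_{H^{-1}\to H^1}\lesssim1,\qquad
\norm{\op N^\e}_{H^{-1}\to H^{-1}}\lesssim\om,\qquad
\norm{\op P^\e-\op R^0}_{L_2\to L_2}\lesssim\e,
\end{equation}
with constants that do not involve~$C_\mu$.
\end{lem}

\begin{proof}
Let $\norm f_{H^{-1}}\le1$, $\bff=\iota^*f$ and $\Xi_\alpha=\op Y\op D_\alpha\bff$. Define
$\bu'$ and $\bu_\alpha=(u_\alpha,U_\alpha)$, $\abs\alpha=2,3$, by
\[
\bu'=\sum_{\abs\gamma\le1}\chi_\gamma(\e D_1)\op T_\gamma\bff,\qquad
u_\alpha+\e U_\alpha=\e\Op(q_\alpha)\Xi_\alpha,\qquad\mean{U_\alpha}=0.
\]
By Lemmas~\ref{lem:op} and~\ref{lem:symbols}, we have $\bu_\alpha\in\set V_\e$,
\begin{equation}\label{ualpha}
\norm{u_\alpha}\lesssim\e,\qquad\nabla^\e\bu_\alpha=\Op(p_\alpha)\Xi_\alpha=O(1).
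\end{equation}
In view of \eqref{equiv}, the element $\bu=\bu'+\sum_\alpha\bu_\alpha$ of $\set V_\e$ has
norm~$O(1)$. Since $\op P^\e f=\iota\bu$, the first bound follows.

For the second, let $\norm v_{H^1}=1$ and $\bw=\kappa v$. As
$(\bff,\bw)=(f,\iota\kappa v)=(f,v)$, it suffices by \eqref{t1} to show that
\begin{equation}\label{goal}
b^\e[\bu,\bw]=(\bff,\bw)+O(\om).
\end{equation}

We start with~$\bu'$. Write $\nabla_k=\sum_{\abs\beta\le1}k^\beta\nabla_{[\beta]}$. The
operators $\nabla_{[\beta]}\colon\set V\to\set H$ are bounded and commute with Fourier
multipliers in~$x$. For $\bv\in\set V$, the commutator bound \eqref{s3} gives
\begin{align*}
\bigl(A\nabla^\e\chi_\gamma(\e D_1)\bv,\nabla^\e\bw\bigr)
&=\sum_{\beta,\beta'}\bigl(A\chi_{\beta+\gamma}(\e D_1)\nabla_{[\beta]}\bv,
  \nabla_{[\beta']}(\e D_1)^{\beta'}\bw\bigr)\\
&=\sum_{\beta,\beta'}\bigl(A\nabla_{[\beta]}\bv,
  \nabla_{[\beta']}\chi_{\beta+\beta'+\gamma}(\e D_1)\bw\bigr)+O(\om\norm\bv_{\set V}).
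\end{align*}
After adding the term with $\mu$, this becomes
\[
b^\e[\chi_\gamma(\e D_1)\bv,\bw]
=\sum_{\abs\beta\le2}\bigl(\op B_\beta\bv,\chi_{\beta+\gamma}(\e D_1)\bw\bigr)
+O(\om\norm\bv_{\set V}).
\]
Take $\bv=\op T_\gamma\bff$ and sum over~$\gamma$. Using \eqref{defect} and
$\chi(\e D_1)\bw=\bw$, we obtain
\[
b^\e[\bu',\bw]=(\bff,\bw)
-\sum_{\abs\alpha=2,3}\bigl(\op D_\alpha\bff,\chi_\alpha(\e D_1)\bw\bigr)+O(\om).
\]
Represent $\op D_\alpha\bff$ as in~\eqref{riesz}. The first term there contributes
$O(\e)$, because $\norm{\chi_\alpha(\e D)w}\lesssim\e\norm{Dw}$. Therefore
\begin{equation}\label{step1}
b^\e[\bu',\bw]=(\bff,\bw)
-\sum_{\abs\alpha=2,3}\bigl(\chi_\alpha(\e D_1)\Xi_\alpha,\nabla_0\bw\bigr)+O(\om).
\end{equation}

We now show that the $\bu_\alpha$ cancel this sum. Since $p_\alpha$ has order~$2$,
Lemma~\ref{lem:op} and \eqref{ualpha} yield
\begin{equation}\label{step2}
b^\e[\bu_\alpha,\bw]=\bigl(\Op(Ap_\alpha)\Xi_\alpha,\nabla^\e\bw\bigr)+O(\om).
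\end{equation}
We claim that, for every $\Xi\in\set H$,
\begin{equation}\label{step3}
\bigl(\Op(Ap_\alpha)\Xi,\nabla^\e\bw\bigr)=\bigl(\chi_\alpha(\e D_1)\Xi,\nabla_0\bw\bigr).
\end{equation}
By density we may assume that $\Xi$ has compact support in~$x$. Put $k=\e\xi$ and
$v_\xi=\e^{-1}\hat w(\xi)+\hat W(\xi,\cdot)$. The Fourier transforms of $\nabla^\e\bw$ and
$\nabla_0\bw$ at $\xi$ are $(D_2+k)v_\xi$ and $k\mean{v_\xi}+D_2v_\xi$. By the cell
problem~\eqref{G},
\[
\int_{\R^d}e^{-ix\cdot\xi}\bigl(A(x,\cdot)p_\alpha(x,k)\Xi(x),(D_2+k)v_\xi\bigr)\dd x
=\chi_\alpha(k)\bigl(\hat\Xi(\xi),k\mean{v_\xi}+D_2v_\xi\bigr),
\]
with inner products in $L_2(Q)$. Integrating in $\xi$ and using \eqref{opfourier}, we
get~\eqref{step3}. The relations \eqref{step1}--\eqref{step3} prove~\eqref{goal}.

Finally, let $f\in L_2$ with $\norm f=1$. By \eqref{first}, $\op P^\e f=u+O(\e)$ in $L_2$
and, by duality, $\bff=(f,0)+O(\e)$ in~$\set V^*$. The first component of
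$\chi(\e D_1)\op T_0\bff$ is therefore $\op R^0f+O(\e)$ in~$L_2$. The first components of
the other terms of $\bu$ are $O(\e)$ in~$L_2$, by \eqref{ualpha} and because
$\chi_\gamma(0)=0$ for $\abs\gamma=1$. This gives the third bound.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:criterion}}]
Assume (iii). By Lemma~\ref{lem:parametrix}, $\norm{\op N^\e}\le1/2$ for small~$\e$. Then
$\op P^\e(\op I-\op N^\e)^{-1}$ is a uniformly bounded right inverse of~$\op A^\e_\mu$.
The adjoint also has a right inverse, so $\op A^\e_\mu$ is injective. Thus (ii) holds, and
(ii) clearly implies~(i).

Assume (i), and let $\e\to0$ in~$\set E$. It is enough to bound $\op B_0$ and $\op A(x,k)$
from below, since the same arguments apply to their adjoints. If $\bu\in\set V$ has compact
spectrum, then $\bu=\kappa\iota\bu$ for small~$\e$. By~\eqref{t2},
\[
\norm\bu_{\set V}\le C_\mu\norm\kappa\,\norm{\op A^\e_\mu\iota\bu}_{H^{-1}}
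\le C_\mu\norm\kappa^2\norm{\op B_0\bu}_{\set V^*}+o(1).
\]
Such $\bu$ are dense in~$\set V$, and (E) follows.

To prove (B), fix $x_0$ and put $a=A(x_0,\cdot)$. Let $\Pi$ be the orthogonal projection in
$L_2(\R^d)$ onto the closure of~$DH^1$. It is a Fourier multiplier whose symbol is
homogeneous of degree zero and smooth away from the origin. Choose $x_\e\in\e\Z^d$ with
$x_\e\to x_0$. For $u\in C_c^\infty(\R^d)$, let $w_\e(x)=\e^{1-d/2}u((x-x_\e)/\e)$. Then
\[
\norm{Du}=\norm{Dw_\e}\le C_\mu\norm{\op A^\e_\mu w_\e}_{H^{-1}}
\le C_\mu\bigl(\norm{\Pi A^\e Dw_\e}+\abs\mu\e\norm u\bigr).
\]
After rescaling, $A^\e$ becomes $A(x_\e+\e y,y)$, which tends to $a(y)$ uniformly on
$\supp u$. Hence
\begin{equation}\label{frozen}
\norm{Du}\le C_\mu\norm{\Pi aDu},
\end{equation}
and by density this holds for all $u\in H^1$.

Let $k\notin2\pi\Z^d$, and let $\Pi_k$ be the orthogonal projection in $L_2(Q)$ onto
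$(D_2+k)\tilde H^1(Q)$. Take $\zeta$ with $\hat\zeta\in C_c^\infty(\R^d)$ and
$\norm\zeta=1$, and put $\zeta_r(y)=r^{d/2}\zeta(ry)e^{ik\cdot y}$. For small~$r$, the
functions $\zeta_re^{2\pi i\nu\cdot y}$ have disjoint spectra, which shrink to the points
$k+2\pi\nu$ as $r\to0$. Consequently, for every periodic $X\in L_2(Q)$,
\[
\norm{\zeta_rX}_{L_2(\R^d)}=\norm X_{L_2(Q)},\qquad
\norm{\Pi\zeta_rX-\zeta_r\Pi_kX}_{L_2(\R^d)}\to0.
\]
For $v\in\tilde H^1(Q)$, we likewise have $\norm{D(\zeta_rv)-\zeta_r(D_2+k)v}\to0$.
Substituting $u=\zeta_rv$ into \eqref{frozen} and letting $r\to0$, we find
\[
\norm v_{H_k}\le C_\mu\norm{\Pi_ka(D_2+k)v}=C_\mu\norm{\op A(x_0,k)v}_{H_k^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:all}}]
By Theorem~\ref{thm:criterion}, Lemma~\ref{lem:parametrix} applies and gives the bounds on
$\op P^\e$ and~$\op N^\e$. Since $\op P^\e=\op R^\e(\op I-\op N^\e)$,
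\begin{equation}\label{remainder}
\op R^\e-\sum_{j=0}^{m-1}\op P^\e(\op N^\e)^j=\op R^\e(\op N^\e)^m,
\end{equation}
and \eqref{m3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:two}}]
Let $\norm f=\norm g=1$ and $u_\e=\op R^\e f$. Put
\[
v=\op S(u_0+\e U_\chi),\qquad Z=D_2(U_\chi-U)+\e D_1U_\chi,\qquad X=E+Z,
\]
so that $Dv=\op SX$. By Lemma~\ref{lem:reg} and~\eqref{cut},
\begin{equation}\label{Z}
\norm Z\lesssim\om,\qquad[X]_\e\lesssim\om.
\end{equation}
Since $Q$ is centered at the origin,
\[
\op Su_0-u_0=\e\int_Q\int_0^1z\cdot(\tau_{\e tz}\nabla u_0-\nabla u_0)\dd t\dd z.
\]
Hence Lemma~\ref{lem:reg} gives
\begin{equation}\label{v}
\norm{v-u_0-\e\op K^\e f}\lesssim\e\om,\qquad\norm{v-u_0-\e\op K^\e f}_{H^1}\lesssim\om.
\end{equation}

We first estimate $u_\e-v$. By \eqref{first} and $\iota\kappa=\op I$, we have
$\kappa^*(f,0)=f+O(\e)$ in~$H^{-1}$. So \eqref{t2} shows that
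$\op A^\e_\mu\iota\bu_0=f+O(\om)$ in~$H^{-1}$, whence
$\norm{u_\e-\iota\bu_0}_{H^1}\lesssim\om$. Both $\iota\bu_0$ and $v$ equal $u_0+O(\e)$
in~$L_2$. Moreover, by \eqref{intertwine}, \eqref{cut}, \eqref{s2} and~\eqref{Z},
\[
D\iota\bu_0=\op JE+O(\om)=\op SE+O(\om)=Dv+O(\om).
\]
Thus
\begin{equation}\label{energy}
\norm{u_\e-v}_{H^1}\lesssim\om.
\end{equation}
Together with \eqref{v} and the bound $\norm{\op K^\e f}\lesssim1$, this proves \eqref{m0}
and~\eqref{m1}.

Now construct $u_\e^+$, $v^+$, $Z^+$ and $X^+$ from~$g$. We have the identity
\[
(u_\e,g)=(v,g)+(f,v^+)-(\op A^\e_\mu v,v^+)+\bigl(\op A^\e_\mu(u_\e-v),u_\e^+-v^+\bigr).
\]
Its last term is $O(\om^2)$ by \eqref{energy} and its adjoint version. Let $\approx$ denote
equality up to $O(\om^2)$. By~\eqref{v},
\begin{equation}\label{newton}
(u_\e,g)\approx(u_0+\e\op K^\e f,g)+\bigl(f,u_0^++\e(\op K^\e)^+g\bigr)
-(A^\e\op SX,\op SX^+)+\mu(v,v^+).
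\end{equation}
It remains to evaluate the last two terms.

Because $\mean{U_\chi}=0$, \eqref{isometry} gives
$(\Theta U_\chi,\Theta u_0^+)=(U_\chi,u_0^+)=0$. Therefore
\[
(\op K^\e f,u_0^+)=(\Theta U_\chi,u_0^+-\Theta u_0^+)=O(\e),
\]
and similarly $(u_0,(\op K^\e)^+g)=O(\e)$. By \eqref{v} again,
\begin{equation}\label{mass}
(v,v^+)\approx(u_0,u_0^+).
\end{equation}

The function $A^\e$ does not depend on~$z$, and $\op SX$ is the mean of $\Theta X$
over $z\in Q$. Hence
\[
(A^\e\op SX,\op SX^+)=(A^\e\Theta X,\Theta X^+)
-\bigl(A^\e(\Theta X-\op SX),\Theta X^+-\op SX^+\bigr).
\]
The last term is $O(\om^2)$ by \eqref{s2} and~\eqref{Z}. Using \eqref{isometry},
\eqref{osc} and \eqref{Z}, we continue:
\begin{align*}
(A^\e\op SX,\op SX^+)&\approx(AX,X^+)+\bigl((A^\e-\Theta A)\,\Theta X,\Theta X^+\bigr)\\
&\approx(F,E^+)+(F,Z^+)+(Z,F^+)+\e(\op M^\e f,g).
\end{align*}
By \eqref{twoscale}, $(F,E^+)=(f,u_0^+)+\mu(u_0,u_0^+)$, and $F$ is orthogonal to
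$D_2(U_\chi^+-U^+)$. Thus $(F,Z^+)=\e(\op L^\e f,g)$. In the same way,
$(Z,F^+)=\e(f,(\op L^\e)^+g)$. Substituting these relations and \eqref{mass} into
\eqref{newton}, we get $(u_\e,g)\approx(u_0+\e\op C^\e f,g)$, which is~\eqref{m2}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:holder}}]
The first claim is immediate. Let $\norm f=\norm g=1$. On the shell
$2^j\le\abs\xi<2^{j+1}$, $j\ge0$, we have $\sum_l\abs{e^{i2^{-j}\xi_l}-1}^2\gtrsim1$.
By Lemma~\ref{lem:reg}, the parts of $F$ and $U^+$ with spectrum in this shell have norms
$O(2^{-js})$. The shell therefore contributes $O(2^{j(1-2s)})$ to $(F,D_1U^+)$, with or
without the cutoff, and the ball $\abs\xi<1$ contributes~$O(1)$.

If $s<1/2$, summing over $2^j\lesssim\e^{-1}$ gives $\e\op L^\e=O(\e^{2s})$. Also
$\e\op K^\e=O(\e)$, so both terms may be dropped. If $s>1/2$, the sum over all $j$
converges, and the cutoff affects only the shells with $2^j\gtrsim\e^{-1}$. Removing it
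changes $\e\op L^\e$ by $O(\e^{2s})$ and, by \eqref{cut}, changes $\e\op K^\e$ by
$O(\e^{1+s})$. The adjoint terms are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sharp}}]
For $1/2\le A\le2$ and $\mu=-1$ we may take $C_\mu=\Lambda=2$ and $\set E=(0,1]$, so all
constants above are absolute. We first allow the coefficient to depend on~$\e$. For
$0<\delta\le1/2$, consider the model
\begin{equation}\label{model}
A(x,y)=a(x/\e-y),\qquad a(t)=(1+\delta\cos2\pi t)^{-1}.
\end{equation}
Here $A^\e$ is the constant $a_0=(1+\delta)^{-1}$. The solution of \eqref{twoscale} is
given by
\[
u_0=(D^2+1)^{-1}f,\qquad F=Du_0,\qquad D_2U=\delta\cos\bigl(2\pi(x/\e-y)\bigr)Du_0.
\]
The shifts $(x,y)\mapsto(x+h,y+h/\e)$ preserve~$A$. They therefore commute with
$\op B_\beta$, $\op Y$, $\psi(\e D_1)$ and $\Op(q_\alpha)$, and $\Theta$ turns them into
translations in~$x$. It follows that $\op K^\e$, $\op C^\e$ and $\op P^\e$ are Fourier
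multipliers. We examine the symbols for $1\le\xi\le2$.

The symbols of $\op R^\e$ and $\op R^0$ are $r=(a_0\xi^2+1)^{-1}$ and
$r_0=(\xi^2+1)^{-1}$, and
\[
r-r_0=(1-a_0)\xi^2rr_0\ge c_1\delta
\]
with an absolute $c_1>0$. If $f$ has spectrum in $[1,2]$, then $U$ has spectrum in
$\pm2\pi/\e+[1,2]$, so $U_\chi=0$ for small~$\e$. Thus the symbol of
$\op K^\e=(\op K^\e)^+$ vanishes on $[1,2]$. We also have $\op L^\e=(\op L^\e)^+=0$, because
$F$ does not depend on~$y$. Next, $\Theta A=a(z)$ and $\Theta E=a(z)^{-1}Du_0(x+\e z)$, so
$\e\op M^\e$ has the symbol
\[
\xi^2r_0^2\int_Q(a_0-a)a^{-2}\dd z=(a_0-1+a_0\delta^2/2)\,\xi^2r_0^2.
\]
Consequently, the symbol of $\op R^\e-\op R^0-\e\op C^\e$ is
\[
(1-a_0)\xi^2r_0(r-r_0)+a_0\delta^2\xi^2r_0^2/2\gtrsim\delta^2.
\]
By \eqref{par}, the symbol $p$ of $\op P^\e$ satisfies $\abs{p-r_0}\le C_1\e$ almost
everywhere. Suppose that $\delta\ge C_2\e$, where $C_2=2C_1/c_1$. Since $1/5\le r\le1$, the
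symbol $(r-p)/r$ of $\op N^\e$ has modulus at least $c_1\delta/2$. The symbol of
\eqref{remainder} then has modulus at least $(c_1\delta/2)^m/5$. Hence the model satisfies
all the required lower bounds if $\e$ is small and $\delta=C_2\sigma(\e)$; note that
$\sigma(\e)\ge\e$.

We now combine these models into a single coefficient. Let $\delta_l=C_2\sigma(1/l)$, and
choose $l_0$ so large that the above applies to $\e=1/l$ for all $l\ge l_0$. Let
$(l_j)_{j\in\N}$ be a sequence in $\{l_0,l_0+1,\dots\}$ taking each of these values
infinitely often. Choose integers $x_j$ and $1$-Lipschitz functions $0\le\zeta_j\le1$ with
disjoint supports such that $\zeta_j=1$ on $[x_j-j,x_j+j]$. Put
\[
A(x,y)=\Bigl(1+\sum_j\zeta_j(x)\,\delta_{l_j}\cos2\pi(l_jx-y)\Bigr)^{-1}.
\]
For $t\le1$, a summand with $l_j=l$ has modulus of continuity at most
$t+\delta_l\min(2,2\pi lt)$, which is $O(\sigma(t))$ by concavity. At any two points at most
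two summands are nonzero, so $\omega\lesssim\sigma$ on $[0,1]$.

Fix $\e=1/l$ with $l\ge l_0$, and let $j\to\infty$ through the indices with $l_j=l$. Since
$x_j\in\e\Z$, the error operators for $A_j=A(\cdot+x_j,\cdot)$ are translates of those
for~$A$ and have the same norms. On the other hand, $A_j$ coincides with the model
\eqref{model} for $\abs x\le j$. So the operators $\op A^\e_\mu$, $\op B_\beta$ and
$\Op(q_\alpha)$ for~$A_j$, and multiplication by $A_j$, $A_j^\e$ and $\Theta A_j$, converge
strongly to those for the model. The inverses $\op R^\e$ and $\op B_0^{-1}$ are uniformly
bounded and therefore also converge strongly. It follows that each error operator converges
weakly to the corresponding operator for the model. The norm is lower semicontinuous under
weak convergence, so the lower bounds for the model hold for~$A$.
\end{proof}

\end{document}
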